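\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\vr}[1]{\mathcal{#1}}
\newcommand{\up}{\mathbin{\uparrow}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\HSP}{HSP}
\DeclareMathOperator{\start}{start}
\DeclareMathOperator{\merge}{merge}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{observation}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{J\'onsson terms and the finite basis problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a converse of Baker's finite basis theorem: if a finite algebra has
no J\'onsson terms, then some finite power of it has an inherently
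nonfinitely based expansion by one binary operation. We also prove that
Tarski's finite basis problem is undecidable within every idempotent Maltsev
class containing a finite algebra without Gumm terms. In particular, it is
undecidable for finite algebras that generate congruence semidistributive,
$4$-permutable varieties, and for direct products of two finite algebras that
each have J\'onsson terms. The argument includes a short new proof of
McKenzie's solution of Tarski's problem.
\end{abstract}

\section{Introduction}
In 1977, K. Baker~\cite{baker} published his theorem that a finite algebra of
finite type is finitely based whenever it generates a congruence distributive
variety. The hypothesis is a Maltsev condition~\cite{jonsson}. By a theorem
of A. Kazda, M. Kozik, R. McKenzie and M. Moore~\cite{kkmm}, it amounts to
having \emph{directed J\'onsson terms}, that is, terms $D_1,\dots,D_n$ with
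\begin{equation}\tag{DJ($n$)}\begin{aligned}
 &D_1(x,x,y)=x,\qquad D_n(x,y,y)=y,\\
 &D_i(x,y,x)=x\quad(1\leq i\leq n),\\
 &D_i(x,y,y)=D_{i+1}(x,x,y)\quad(1\leq i<n).
\end{aligned}\end{equation}
The same authors showed that congruence modularity amounts to having
\emph{directed Gumm terms}. Here there is one more term $Q$, and the equation
$D_n(x,y,y)=y$ is weakened to
\[
 D_n(x,y,y)=Q(x,y,y),\qquad Q(x,x,y)=y.
\]

Baker's theorem has been extended to congruence modular
varieties~\cite{mck87}, to congruence meet semidistributive
varieties~\cite{willard00}, and to varieties with a difference
term~\cite{ksw}. Each of these extensions adds a residual hypothesis to the
Maltsev condition. Some addition is needed, as S. Polin's nonfinitely based
finite nonassociative algebra~\cite{polin76} and R. Bryant's pointed
group~\cite{bryant} show in the modular case. We ask which Maltsev conditions
yield a finite basis on their own.

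When a condition does not, one can still hope to recognize its finitely based
models. A. Tarski asked whether there is an algorithm that does this for all
finite algebras, and McKenzie~\cite{mck96b} proved that there is none.
R. Willard~\cite{willard97} gave another proof, using the algebras
of~\cite{mck96a}, which generate congruence meet semidistributive varieties.
We ask how close to congruence distributivity the undecidability extends.

All algebras in this paper have finite type. A finite algebra is
\emph{inherently nonfinitely based} if it belongs to no finitely based,
locally finite variety. Such an algebra is certainly not finitely based. Our
principal result is the following.

\begin{thm}\label{thm:main}
Let $\m B$ be a finite algebra and let $\vr V=\HSP(\m B)$.
\begin{enumerate}
\item\label{part:baker} If $\m B$ has directed J\'onsson terms, then every
  finite algebra with a reduct in $\vr V$ is finitely based. If it does not,
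  then every sufficiently large finite power of $\m B$ has an inherently
  nonfinitely based expansion by one binary operation. See
  Theorems~\ref{thm:nonmodular} and~\ref{thm:modular}.
\item\label{part:tarski} Suppose that $\m B$ is idempotent and has no directed
  Gumm terms. From a Turing machine $T$ one can compute a finite algebra
  $\m A_T$, with a reduct in $\vr V$, that is finitely based if and only if
  $T$ halts on the blank tape. Moreover, $\m A_T$ is the direct product of two
  algebras that each have directed J\'onsson terms. See
  Theorems~\ref{thm:halts} and~\ref{thm:runs}.
\end{enumerate}
\end{thm}

The first sentence of (\ref{part:baker}) is Baker's theorem. The second says
that a Maltsev condition guarantees a finite basis only if all of its finite
models already have J\'onsson terms.

Statement (\ref{part:tarski}) applies to every idempotent Maltsev condition
that holds in some finite algebra without Gumm terms: let $\m B$ be the reduct
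of that algebra to the terms witnessing the condition. Such conditions can be
very strong, as the next example shows. It is a variant of the generator of
Polin's nonmodular variety~\cite{polin77,dayfreese}.

\begin{observation}\label{obs:polin}
There is a four-element idempotent algebra whose variety is congruence
semidistributive and $4$-permutable, but not congruence modular.
\end{observation}
\begin{proof}
Define three operations on $\{0,1\}^2$ coordinatewise, as follows. Here $+$ is
addition modulo $2$, and $t(x,y,z)$ is $z$ if $x=y$ and $x$ otherwise.
\[
\begin{array}{c|ccc}
 & p(x,y,z) & r(x,y,z) & e(x,y,z)\\ \hline
\text{first coordinate} & x\vee(y\wedge z) & x\vee(y+z) & x\vee y\vee z\\
\text{second coordinate} & x & x & t(x,y,z)
\end{array}
\]
The terms $r(x,y,z)$, $e(x,y,z)$, $r(z,y,x)$ form a Hagemann--Mitschke
chain~\cite{hagemann}, which gives $4$-permutability. We also have
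\[
 p(x,x,y)=p(x,y,x)=x,\qquad e(x,y,x)=e(x,y,y)=e(y,y,x)=p(x,y,y).
\]
In a semilattice or a module these equations force $p(x,y,z)=x$ and make $e$ a
Pixley term. They are therefore unsatisfiable in semilattices and in
nontrivial varieties of modules, which implies both semidistributive
laws~\cite[Chapter~8]{kk}.

If the second coordinate of an operation depends on some argument, then the
first coordinate of the value is at least the first coordinate of that
argument. Hence identifying $(1,0)$ with $(1,1)$ gives a congruence. Together
with the two projection kernels it generates a pentagon.
\end{proof}

\begin{cor}\label{cor:sd}
The finite basis problem is undecidable for finite algebras that generate
congruence semidistributive, $4$-permutable varieties. Some of these algebras
are inherently nonfinitely based.
\end{cor}

We know of no earlier undecidability result for finite bases in varieties that
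satisfy a nontrivial congruence identity. Willard's proof obtains the finite
basis from a finite residual bound. That approach is unavailable for
Corollary~\ref{cor:sd}, since a residually small variety of this kind is
congruence distributive~\cite[Theorem~10.4]{hm}.

Our algebra $\m A_T$ is a product $\m P\times\m X$, in which an element of $X$
can be carried from one point of $P$ to another along certain paths. Its
identities say that different paths carry it to the same place. Finitely many
identities suffice if long paths can be shortened, and a shortening term
exists if $T$ halts. The computation itself runs in $\m P$, whose identities
are taken care of by Baker's theorem.

Several ingredients come from earlier work. Spreading a tape over the
coordinates of a direct power, with an absorbing value for errors, is
McKenzie's idea~\cite{mck96a}. The two-level structure is modelled on Polin's
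variety. Section~\ref{sec:nonmodular} uses a form of the shift automorphism
method of K. Baker, G. McNulty and H. Werner~\cite{bmw}.
Section~\ref{sec:modular} adapts to an arbitrary abelian congruence the
triangular action behind I. Isaev's inherently nonfinitely based algebras over
finite fields~\cite{isaev}.

Section~\ref{sec:dependence} describes what the absence of Gumm terms provides.
Statement (\ref{part:tarski}) is proved in Sections~\ref{sec:machines}
and~\ref{sec:bases}, and statement (\ref{part:baker}) in
Sections~\ref{sec:nonmodular} and~\ref{sec:modular}.

\section{Local identities and dependence}\label{sec:dependence}
Let $\m A$ be a finite algebra. By a theorem of G. Birkhoff~\cite{birkhoff},
for each $N$ the identities of $\m A$ in at most $N$ variables follow from
finitely many of them. We call an algebra \emph{$N$-local for $\m A$} if each
of its subalgebras with at most $N$ generators lies in $\HSP(\m A)$. All our
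negative results use the following standard fact.

\begin{lm}\label{lm:local}
If for every $N$ some algebra outside $\HSP(\m A)$ is $N$-local for $\m A$,
then $\m A$ is not finitely based. If for every $N$ there is an $n$ for which
there are arbitrarily large $n$-generated algebras that are $N$-local for
$\m A$, then $\m A$ is inherently nonfinitely based.
\end{lm}
\begin{proof}
A finite set of identities of $\m A$ involves at most $N$ variables for some
$N$, and then it holds in every $N$-local algebra.
\end{proof}

For the rest of the paper, $\m B$ is a finite algebra and $\vr V=\HSP(\m B)$.
Suppose that $\m C\leq\m G\times\m Y$, and that $\theta$ is a congruence of
$\m C$ contained in the kernel of the first projection. For $g\in G$ we write
\[
 \theta_g=\{(y,y')\colon (g,y)\mathrel\theta(g,y')\}.
\]
This is an equivalence relation on $\{y\colon(g,y)\in C\}$.

\begin{lm}\label{lm:day}
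If $\m B$ has no directed Gumm terms, then there are finite algebras
$\m G,\m Y\in\vr V$, elements $\ell,h\in G$ and $0,1\in Y$, a subdirect product
$\m C\leq\m G\times\m Y$ generated by $\{\ell,h\}\times\{0,1\}$, and a
congruence $\theta$ as above, such that $(0,1)\in\theta_h$ and
$(0,1)\notin\theta_\ell$.
\end{lm}
\begin{proof}
In the free algebra $\m F$ of $\vr V$ on $x,y,z,w$, let
\[
 \alpha=\Cg((x,w),(y,z)),\quad \beta=\Cg((x,y),(z,w)),\quad
 \delta=\Cg(y,z)\vee(\alpha\wedge\beta).
\]
A. Day~\cite{day} proved that $\vr V$ is congruence modular if and only if
$(x,w)\in\delta$. So here $(x,w)\notin\delta$. Take $\m G=\m F/\alpha$,
$\m Y=\m F/\beta$, $\m C=\m F/(\alpha\wedge\beta)$ and
$\theta=\delta/(\alpha\wedge\beta)$. The images of $x,w,y,z$ are
$(\ell,0),(\ell,1),(h,0),(h,1)$, in that order.
\end{proof}

For idempotent algebras this takes a simpler form. A closely related
description of nonmodular idempotent varieties appears in J.
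Opr\v{s}al~\cite{oprsal}.

\begin{lm}\label{lm:guard}
If $\m B$ is idempotent and has no directed Gumm terms, then there are finite
algebras $\m G,\m X_0\in\vr V$ with $|X_0|\geq2$, a set $U\subseteq G$, and
elements $h\in U$ and $\ell\in G\setminus U$, with the following property. If
a basic operation $f$ depends on its $i$-th argument in $\m X_0$, and
$g_i\in U$, then $f(g_1,\dots,g_r)\in U$.
\end{lm}
\begin{proof}
Use Lemma~\ref{lm:day}. Since $\ell,h$ generate $\m G$ and $0,1$ generate
$\m Y$, idempotence gives $C=G\times Y$. It also shows that each $\theta_g$ is
a congruence of $\m Y$ and that $\theta_h=Y^2$. Choose a maximal proper
congruence $\mu\supseteq\theta_\ell$ of $\m Y$, and put
\[
 \m X_0=\m Y/\mu,\qquad U=\{g\in G\colon\theta_g\not\subseteq\mu\}.
\]
Suppose that $g_i\in U$ and $g=f(g_1,\dots,g_r)\notin U$. Fixing all arguments
of $f$ except the $i$-th gives a map of $Y$. It sends $\theta_{g_i}$ into
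$\theta_g\subseteq\mu$, and it preserves $\mu$. Hence it sends
$\theta_{g_i}\vee\mu=Y^2$ into $\mu$. So $f$ does not depend on its $i$-th
argument in $\m X_0$.
\end{proof}

\section{Machines in a distributive algebra}\label{sec:machines}
In this section and the next, $\m B$ is idempotent and has no directed Gumm
terms. We fix $\m G,\m X_0,U,\ell,h$ as in Lemma~\ref{lm:guard}, and an element
$x_0\in X_0$.

Let $T$ be a deterministic Turing machine with a two-way infinite tape, initial
state $q_0$ and halting state $q_1$. For each state $q\neq q_1$ and tape symbol
$\gamma$ it has one instruction: write some $\gamma'$, enter some state $q'$,
and move one cell left or right. Let $\Sigma$ be the finite alphabet consisting
of
\begin{itemize}
\item the \emph{bits} $0$ and $1$;
\item the \emph{links} $00$, $01$ and $11$;
\item the \emph{records} $(q,\gamma,c)$, where $q$ is a state, $\gamma$ is a
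  tape symbol and $c$ is a link.
\end{itemize}
An ordered pair of links is \emph{composable} if it has the form $(uv,vw)$. A
\emph{chain} is a sequence of links in which consecutive pairs are composable.
Note that $01$ occurs at most once in a chain.

A record holds the state of $T$, the contents of one watched cell, and a link
that equals $01$ when the head is on that cell. We define three kinds of
partial operations on $\Sigma$.
\begin{itemize}
\item For a link $c$, let $\start(c)=(q_0,\text{blank},c)$.
\item For the instruction belonging to $(q,\gamma)$, and a link $c'$, let
\[
 I_{q,\gamma}\big((q,\eta,c),c'\big)=
 \begin{cases}(q',\gamma',c')&\text{if $c=01$ and $\eta=\gamma$,}\\
 (q',\eta,c')&\text{if $c\neq01$,}\end{cases}
\]
  provided that $(c,c')$ is composable if the instruction moves right, and
  $(c',c)$ is composable if it moves left.
\item For composable links, let $\merge\big((q_1,\eta,c),uv,vw\big)=uw$.
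\end{itemize}
In all other cases these operations are undefined.

Put $P=G^\Sigma$ and $X=X_0$. For $a\in P$ let
\[
 L(a)=\{\sigma\in\Sigma\colon a_\sigma\notin U\}.
\]
We write $a\leq b$ if $L(a)\subseteq L(b)$; this is a preorder. We say that $a$
\emph{reads} $\sigma$ if $L(a)=\{\sigma\}$. Let $[\sigma]\in P$ have $\ell$ in
position $\sigma$ and $h$ elsewhere, and let $\bot=(h,\dots,h)$. Thus
$[\sigma]$ reads $\sigma$, and $L(\bot)=\emptyset$.

\begin{df}\label{df:AT}
The algebras $\m P$ and $\m X$ have the basic operations of $\m B$, interpreted
as in $\m G^\Sigma$ and $\m X_0$, and the operations in the table below. In the
last row, $F$ ranges over the partial operations just defined. When the stated
condition fails, the value in $\m P$ is $\bot$.
\[
\begin{array}{l|l|l}
 & \text{in }\m P & \text{in }\m X\\ \hline
m(a,b,c) & a,\text{ if }a=b=c & b\text{ if }b=c,\text{ else }a\\
o(a) & a & x_0\\
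a\up b & b,\text{ if }b\leq a & a\\
a\cdot b & [v],\text{ if $b$ reads a link $uv$ and }u\in L(a) & a\\
J(a,b,c) & a,\text{ if }a\in\{b,c\} & x_0\\
F(a_1,\dots,a_r) & [F(\sigma_1,\dots,\sigma_r)],\text{ if each $a_i$ reads
  $\sigma_i$} & x_0\\
 & \quad\text{and }F(\sigma_1,\dots,\sigma_r)\text{ is defined} &
\end{array}
\]
We put $\m A_T=\m P\times\m X$. The basic operations of $\m B$, together with
$m$ and $o$, are called \emph{fibre operations}.
\end{df}

Clearly $\m A_T$ is computable from $T$ and has a reduct in $\vr V$. In $\m P$
the terms $J(x,y,z)$ and $J(z,y,x)$ satisfy DJ(2). In $\m X$ the operation $m$
is a majority operation, so it satisfies DJ(1).

We record four properties of $\m P$. The second comes from
Lemma~\ref{lm:guard}, and the others are immediate from the table.
\begin{enumerate}
\item[(P1)] The fibre operations are idempotent.
\item[(P2)] If a fibre operation $f$ depends on its $i$-th argument in $\m X$,
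  then $f(a_1,\dots,a_r)\leq a_i$.
\item[(P3)] Each of $o(a)$, $a\up b$ and $J(a,b,c)$ is $\leq a$.
\item[(P4)] If $a\leq a'$, then $a\cdot b\leq a'\cdot b$.
\end{enumerate}
Products are associated to the left. For a list $\bar c=(c_1,\dots,c_k)$ we
write $a\cdot\bar c=a\cdot c_1\cdots c_k$, and this is $a$ when $k=0$.

\begin{lm}\label{lm:shorten}
If $T$ halts on the blank tape, then there are $N\geq1$ and terms
$d_1,\dots,d_N$ in the variables $z_1,\dots,z_{N+1}$ such that
\[
 x\cdot z_1\cdots z_{N+1}\leq x\cdot d_1\cdots d_N
\]
holds in $\m P$ for all values of the variables.
\end{lm}
\begin{proof}
Number the cells so that the run stays within $1,\dots,N+1$, where $N\geq1$.
Let $j_0,\dots,j_k$ be the successive positions of the head, and let
$I_1,\dots,I_k$ be the operations of the instructions executed. Define
\[
 \kappa_0=\start(z_{j_0}),\qquad \kappa_s=I_s(\kappa_{s-1},z_{j_s}).
\]
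Evaluate these terms on a chain $c_1,\dots,c_{N+1}$. By induction on $s$, the
term $\kappa_s$ is defined and has the value $(q,\eta,c_{j_s})$. Here $q$ is
the state after $s$ steps, and $\eta$ is the contents after $s$ steps of the
cell $i$ with $c_i=01$, or blank if there is no such $i$. In particular,
$\kappa_k$ has state $q_1$.

Put $d_1=\merge(\kappa_k,z_1,z_2)$ and $d_j=z_{j+1}$ for $j\geq2$. If the left
side of the inequality is $\bot$, there is nothing to prove. Otherwise the
$z_j$ read a chain whose first bit lies in $L(x)$. Then $d_1$ reads the
composite of the first two links, and the two sides are equal.
\end{proof}

Now suppose that $T$ does not halt on the blank tape, and let $n\geq2$. We
consider words in $\Sigma^n$. For $0\leq j\leq n$, let $s_j$ be the word of $j$
ones followed by $n-j$ zeros. Define words of links by
\[
 c_j(i)=s_{j-1}(i)\,s_j(i)\quad(1\leq j\leq n),\qquad d(i)=s_0(i)\,s_n(i).
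\]
So $c_1,\dots,c_n$ lead from $s_0$ to $s_n$ in $n$ steps, while $d$ does so in
one. The \emph{legal words} are the $s_j$, the $c_j$, the word $d$, and all
words obtained from them by repeated coordinatewise application of $\start$ and
the $I_{q,\gamma}$. An application counts only if it is defined in every
coordinate.

An element $a\in P^n$ \emph{reads} a word $w$ if each $a_i$ reads $w(i)$. It is
\emph{dead} if $L(a_i)=\emptyset$ for some $i$. Let $Q$ consist of the dead
elements and the elements that read legal words; we call the latter
\emph{alive}. Extending $\leq$ coordinatewise, we have:
\begin{equation}\label{eq:below}
 \text{if $a\leq b\in Q$, then $a$ is dead, or $a$ and $b$ read the same legal
 word.}
\end{equation}

\begin{lm}\label{lm:legal}
Suppose that $T$ does not halt on the blank tape.
\begin{enumerate}
\item If $a,b\in Q$ and $a\cdot b$ is not dead, then $a$, $b$ and $a\cdot b$
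  read either $s_{k-1},c_k,s_k$ for some $k$, or $s_0,d,s_n$.
\item The set $Q$ is a subuniverse of $\m P^n$. So is
  $Q_j=\{a\in Q\colon a\text{ does not read }c_j\}$, for each $j$.
\end{enumerate}
\end{lm}
\begin{proof}
If $a\cdot b$ is not dead, then neither $a$ nor $b$ is dead. So both read legal
words, and (1) follows from the definition of the product.

The only pairs of legal words that are composable in every coordinate are the
pairs $(c_j,c_{j+1})$. Hence no instruction applies to $\start(d)$. Every other
legal word of records has the form
\[
 i\mapsto(q,\eta_i,c_j(i)),
\]
where $T$, started on the blank tape at one of the cells $1,\dots,n$, reaches
the configuration with state $q$, contents $\eta_1,\dots,\eta_n$ and head at
$j$. This follows by induction, because $c_j(i)=01$ exactly when $i=j$. Thus
coordinate $j$ checks that the instruction is the correct one and is the only
coordinate whose tape symbol is rewritten. Composability forces the head to
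move to the correct neighbour.

Consequently no legal word contains the state $q_1$, and $\merge$ applied to
elements of $Q$ always gives a dead element. The operations $\start$ and
$I_{q,\gamma}$ give dead elements or elements that read legal words of records.
The product is covered by (1). Each remaining operation has its value below one
of its arguments, by (P2) and (P3). Here we use that a basic operation of
$\m B$ depends on some argument in $\m X$, as it is idempotent and $|X|\geq2$.
Now \eqref{eq:below} gives (2).
\end{proof}

\section{Finite bases}\label{sec:bases}
For any terms $u,v$ such that $u=v$ holds in $\m X$, the algebra $\m A_T$
satisfies
\begin{equation}\label{eq:agree}
 u\up(v\up z)=v\up(u\up z).
\end{equation}
Indeed, in $\m X$ the two sides are $u$ and $v$. In $\m P$ both sides are $z$
if $z\leq u$ and $z\leq v$, and both are $\bot$ otherwise. The question will be
whether these identities follow from boundedly many of them.

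\begin{thm}\label{thm:halts}
If $T$ halts on the blank tape, then $\m A_T$ is finitely based.
\end{thm}
\begin{proof}
Let $\m X^*$ be the reduct of $\m X$ to the fibre operations. By Baker's
theorem, $\m P$ and $\m X^*$ have finite bases. Take $N$ from
Lemma~\ref{lm:shorten}, and let $r$ be the largest arity of a basic operation.
Choose $M\geq2N+r+2$ larger than the number of variables in the two bases. For
terms $s,t$ we write
\begin{itemize}
\item $s\approx t$ if $s=t$ follows from the identities of $\m A_T$ in at most
  $M$ variables;
\item $s\sim t$ if $s=t$ holds in $\m P$;
\item $s\preceq t$ if $s\leq t$ holds in $\m P$ for all values of the
  variables.
\end{itemize}
By Birkhoff's theorem, it suffices to show that $s\approx t$ for every identity
$s=t$ of $\m A_T$.

\medskip\noindent\emph{Step 1: if $s\sim t$, then $o(s)\approx o(t)$.}
For every basic operation $f$, the algebra $\m A_T$ satisfies
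$o(f(x_1,x_2,\dots))=o(f(o(x_1),o(x_2),\dots))$. So the relation
$o(s)\approx o(t)$ is a congruence of the term algebra. The quotient satisfies
each identity $u=v$ in the basis of $\m P$, because $o(u)=o(v)$ holds in
$\m A_T$. Hence it satisfies all identities of $\m P$.

Since $\m A_T$ satisfies $x\up y=x\up o(y)$ and $x\up x=x$, we obtain
\begin{equation}\label{eq:replace}
 e\sim e'\ \Rightarrow\ t\up e\approx t\up e',\qquad\qquad
 t\sim e\ \Rightarrow\ t\up e\approx t.
\end{equation}

\medskip\noindent\emph{Step 2: let $u(\bar x)=v(\bar x)$ be an identity of
$\m X$ in fewer than $M$ variables, and let $\bar t,e$ be terms with
$e\preceq u(\bar t)$ and $e\preceq v(\bar t)$. Then
$u(\bar t)\up e\approx v(\bar t)\up e$.}
Substitute $\bar t$ and $e$ in \eqref{eq:agree}. Both $u(\bar t)\up e$ and
$v(\bar t)\up e$ are $\sim e$, so \eqref{eq:replace} gives the claim.

\medskip
Now fix a term $e$ and variables $x_1,\dots,x_n$. A \emph{route} from a term
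$t$ is a list $\bar c$ of at most $N$ terms with $e\preceq t\cdot\bar c$. If
there is a route from $x_i$, choose one, say $\bar c$, and put
$y_i=(x_i\cdot\bar c)\up e$. Otherwise put $y_i=o(e)$. In both cases
$y_i\sim e$.

\medskip\noindent\emph{Step 3: if $\bar c$ is a route from a term
$t(x_1,\dots,x_n)$, then there is a term $w$, built from fibre operations, such
that $t=w$ holds in $\m X$ and}
\[
 (t\cdot\bar c)\up e\approx w(y_1,\dots,y_n).
\]
We use induction on $t$, for all routes at once. Below, $\bar z$ is a list of
new variables for which $\bar c$ is substituted, and $z'$ is a new variable for
which $e$ is substituted.
\begin{itemize}
\item Let $t=x_i$. Apply Step 2 to $x\cdot\bar z=x\cdot\bar z''$, substituting
  the chosen route from $x_i$ for the new variables $\bar z''$. This gives
  $(x_i\cdot\bar c)\up e\approx y_i$.
\item Let $t=s\up s'$. By (P3) and (P4), $\bar c$ is a route from $s$. Step 2,
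  applied to $(x\up x')\cdot\bar z=x\cdot\bar z$, gives
  $(t\cdot\bar c)\up e\approx(s\cdot\bar c)\up e$. Apply the induction
  hypothesis to $s$.
\item Let $t=s\cdot c_0$. If the list $(c_0,\bar c)$ has at most $N$ entries,
  it is a route from $s$. Otherwise it has $N+1$ entries, and substituting them
  in the terms of Lemma~\ref{lm:shorten} gives a route $\bar d$ from $s$.
  Step 2, applied to $x\cdot z_1\cdots z_{N+1}=x\cdot d_1\cdots d_N$, then gives
  $(t\cdot\bar c)\up e\approx(s\cdot\bar d)\up e$. In both cases apply the
  induction hypothesis to $s$.
\item Let $t=F(\bar t)$, where $F$ is $J$ or comes from a partial operation.
  Step 2, applied to $F(\bar x)\cdot\bar z=o(z')$, together with
  \eqref{eq:replace} and Step 1, gives
  $(t\cdot\bar c)\up e\approx o(e)\approx o(y_1)$. Take $w=o(x_1)$.
\item Let $t=f(t_1,\dots,t_k)$ for a fibre operation $f$. If $f$ depends on its
  $i$-th argument in $\m X$, then $\bar c$ is a route from $t_i$ by (P2) and
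  (P4), and we put $v_i=(t_i\cdot\bar c)\up e$. Otherwise we put $v_i=o(e)$.
  Each $v_i$ is $\sim e$, so $f(\bar v)\sim e$ by (P1). The equation
  $t\cdot\bar c=f(\bar v)$ is a substitution instance of an identity of $\m X$
  in at most $r+N+1$ variables, namely the one with variables in place of the
  $t_i$, the entries of $\bar c$, and $e$. So Step 2 and \eqref{eq:replace}
  give $(t\cdot\bar c)\up e\approx f(\bar v)$. Apply the induction hypothesis
  to the $v_i$ of the first kind, and use $o(e)\approx o(y_1)$ for the others.
\end{itemize}

\medskip\noindent\emph{Step 4.}
Let $s=t$ be an identity of $\m A_T$ in $x_1,\dots,x_n$, and take $e=s$. The
empty list is a route from both $s$ and $t$. By Step 3 and \eqref{eq:replace},
\[
 s\approx w(\bar y),\qquad t\approx w'(\bar y),
\]
where $w=w'$ is an identity of $\m X^*$. By (P1), the terms that are $\sim e$,
taken modulo $\approx$, form an algebra under the fibre operations. By Step 2
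and \eqref{eq:replace}, this algebra satisfies the basis of $\m X^*$. It
contains the $y_i$, so $w(\bar y)\approx w'(\bar y)$ and $s\approx t$.
\end{proof}

\begin{thm}\label{thm:runs}
If $T$ does not halt on the blank tape, then $\m A_T$ is not finitely based.
\end{thm}
\begin{proof}
Let $N\geq1$ and $n=N+1$, and take $\m Q$ from Lemma~\ref{lm:legal}. If a basic
operation depends on its $i$-th argument in $\m X$, and that argument is dead,
then its value in $\m Q$ is dead. This follows from (P2), (P3) and
Lemma~\ref{lm:legal}(1). So we obtain a congruence of $\m Q\times\m X^2$ by
identifying $(a,\xi)$ with $(a,\xi')$ whenever $a$ is dead. The quotient
$\m S_0$ belongs to $\HSP(\m A_T)$.

Let $\tau$ be the automorphism of $\m X^2$ that exchanges the coordinates.
Define $\m S$ from $\m S_0$ by making one change: if $b$ reads $d$ and
$a\cdot b$ is alive, put
\[
 (a,\xi)\cdot(b,\eta)=(a\cdot b,\tau\xi).
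\]

Consider \eqref{eq:agree} with $u=x\cdot z_1\cdots z_n$ and $v=x\cdot z_0$. For
a word $w$, let $[w]=([w(1)],\dots,[w(n)])$. Let $x=([s_0],\xi)$, where
$\tau\xi\neq\xi$. Give $z_0$, $z_j$ ($1\leq j\leq n$) and $z$ values with first
coordinates $[d]$, $[c_j]$ and $[s_n]$, respectively. In $\m S$, the two sides
of \eqref{eq:agree} become $([s_n],\xi)$ and $([s_n],\tau\xi)$. Hence
$\m S\notin\HSP(\m A_T)$.

It remains to show that $\m S$ is $N$-local. Given $N$ elements of $S$, there
is a $j$ such that all their first coordinates lie in $Q_j$. We show that the
subalgebras of $\m S$ and $\m S_0$ lying over $Q_j$ are isomorphic. Define
\[
 \varphi(a,\xi)=\begin{cases}(a,\tau\xi)&\text{if $a$ reads $s_k$ for some
 $k\geq j$,}\\(a,\xi)&\text{otherwise.}\end{cases}
\]
This bijection preserves first coordinates, so we need only check it on
applications of basic operations whose value is alive.

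For fibre operations and $\up$, every argument on which the operation depends
in $\m X$ reads the same word as the value, by \eqref{eq:below}. So $\varphi$
applies the same automorphism to all of these. The operations that are constant
in $\m X$ take the value $(x_0,x_0)$, which $\tau$ fixes. For the product we
use Lemma~\ref{lm:legal}(1). If the second factor reads $c_k$, then $k\neq j$,
so $\varphi$ treats $s_{k-1}$ and $s_k$ alike. If it reads $d$, then $\varphi$
applies $\tau$ over $s_n$ but not over $s_0$, and this cancels the change made
in $\m S$. Thus $\varphi$ is an isomorphism, and Lemma~\ref{lm:local} applies.
\end{proof}

These two theorems prove statement (\ref{part:tarski}) of
Theorem~\ref{thm:main}.

\section{Varieties without Gumm terms}\label{sec:nonmodular}
From now on $\m B$ need not be idempotent.

\begin{thm}\label{thm:nonmodular}
If $\m B$ has no directed Gumm terms, then some finite algebra in $\vr V$ has
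an inherently nonfinitely based expansion by one binary operation.
\end{thm}

The proof occupies this section. Take $\m G,\m Y,\m C,\theta,\ell,h,0,1$ from
Lemma~\ref{lm:day}. Let $\Sigma=\{\mathsf a,\mathsf b,\mathsf c\}$, and define
$[\sigma],\bot\in\{\ell,h\}^\Sigma$ as in Section~\ref{sec:machines}. For
$g,g'\in G^\Sigma$ let
\[
 g*g'=\begin{cases}g'&\text{if $g=[\sigma]$, $g'=[\sigma']$, and
 ($\sigma=\mathsf a\Leftrightarrow\sigma'=\mathsf b$),}\\
 \bot&\text{otherwise.}\end{cases}
\]
The set
\[
 A=\{(g,y,y')\in G^\Sigma\times Y^2\colon(g_\sigma,y),(g_\sigma,y')\in C
 \text{ for all }\sigma\}
\]
is the universe of an algebra in $\vr V$. Call $(g,y,y')$ \emph{separated} if
$(y,y')\notin\theta_\ell$. Let $\m A$ be the expansion by
\[
 (g,y,y')\circ(g',v,v')=(g*g',0,\varepsilon),
\]
where $\varepsilon=1$ if both arguments are separated, and $\varepsilon=0$
otherwise.

Fix $n\geq3$ and put $\Pi=\mathbb Z_n\times\Sigma$. We identify $G^\Pi$ with
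$(G^\Sigma)^n$ and apply $*$ coordinatewise. For $j\in\mathbb Z_n$, let $w_j$ be
the word with $\mathsf a$ at $j$, with $\mathsf b$ at $j-1$, and with
$\mathsf c$ elsewhere. Let $g_j=[w_j]\in G^\Pi$, and let $W_j\subseteq\Pi$ be
the set of the $n$ positions at which $g_j$ is $\ell$. The sets $W_j$ are
distinct, and $g_k*g_j=g_j$ exactly when $k=j-1$.

Let $\m E\in\vr V$ have the universe
\[
 E=\{(g,y)\in G^\Pi\times Y\colon(g(p),y)\in C\text{ for all }p\in\Pi\}.
\]
For $p\in\Pi$, let $\theta^p$ be the congruence of $\m E$ that relates $(g,y)$
to $(g,y')$ when $(y,y')\in\theta_{g(p)}$. Put
\[
 \lambda_j=\bigwedge_{p\notin W_j}\theta^p,\qquad
 \psi_j=\bigvee_{p\in W_j}\theta^p,\qquad \Lambda=\bigvee_j\lambda_j.
\]
None of these congruences changes $g$, so joins are computed separately for
each $g$. We write their pairs as triples $(g,y,y')$. They have the following
properties.
\begin{enumerate}
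\item[(a)] If $j\neq k$, then $\lambda_j\leq\psi_k$, because
  $W_k\not\subseteq W_j$.
\item[(b)] If $g\in\{\ell,h\}^\Pi$ and $g(p)=h$, then $(g,0,1)\in\theta^p$.
\item[(c)] For $(g_j,y),(g_j,y')\in E$, we have $(g_j,y,y')\in\psi_j$ if and
  only if $(y,y')\in\theta_\ell$.
\item[(d)] If $(g,y,y')\in\Lambda$ is separated, then some $W_j$ contains all
  positions at which $g$ is $\ell$. For otherwise every $\lambda_j$ would, over
  $g$, be contained in $\theta_\ell$, and so would $\Lambda$.
\end{enumerate}

We regard $\Lambda$ as a subset of $A^n$, with the same $y,y'$ in every
coordinate. It is closed under the operations of $\vr V$. It is also closed
under $\circ$. Indeed, if a product is $(g*g',0,1)$, then the second factor is
separated. By (d), $g*g'$ equals $h$ outside some $W_j$, and by (b) the product
lies in $\lambda_j$. So $\Lambda$ is a subuniverse of $\m A^n$.

For $m\geq1$, consider the product
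\[
 D_m=E\times\prod_{k\in\mathbb Z_{mn}}E/\psi_k,
\]
where the subscripts of $\psi$, $\lambda$ and $g$ are read modulo $n$. An
element $s=((g,y),(s_k)_k)$ is \emph{marked} at $k$ if $s_k\neq(g,y)/\psi_k$.
It is \emph{active} at $k$ if, in addition, $g=g_k$. If $s$ and $t$ begin with
$(g,y)$ and $(g',v)$, we define $s\circ t$ to begin with $(g*g',0)$ and to have
the components
\[
 (s\circ t)_k=\begin{cases}(g*g',1)/\psi_k&\text{if $s$ is active at $k-1$ and
 $t$ is active at $k$,}\\(g*g',0)/\psi_k&\text{otherwise.}\end{cases}
\]
In the first case $g*g'=g_k$. This makes $D_m$ an algebra $\m D_m$ of the same
type as $\m A$.

\begin{lm}\label{lm:pi}
The map $\pi\colon\Lambda\to D_1$ given by
$\pi(g,y,y')=\big((g,y),((g,y')/\psi_j)_j\big)$ is a homomorphism. Hence its
image $\m H$ belongs to $\HSP(\m A)$.
\end{lm}
\begin{proof}
Only $\circ$ needs checking. By (c), $\pi(g,y,y')$ is active at $j$ if and only
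if $g=g_j$ and the triple is separated. Let $s,t\in\Lambda$ begin with $g,g'$.
We compare the $j$-th components of $\pi(s\circ t)$ and $\pi s\circ\pi t$.

If $g*g'\neq g_j$, then $g*g'$ equals $h$ somewhere in $W_j$. By (b), $\psi_j$
identifies $(g*g',0)$ with $(g*g',1)$, so the components agree.

If $g*g'=g_j$, then $g'=g_j$ and $g=[w]$ for some word $w$. If $s$ and $t$ are
both separated, then (d) gives $g=g_k$ for some $k$, and necessarily $k=j-1$.
So $s$ and $t$ are both separated exactly when $\pi s$ is active at $j-1$ and
$\pi t$ is active at $j$. Again the components agree.
\end{proof}

A \emph{window} of $s\in D_m$ is the element of $D_1$ formed by the
$E$-component of $s$ and $n$ consecutive components $s_k,\dots,s_{k+n-1}$, each
placed according to its index modulo $n$. Let $S$ be the set of elements of
$D_m$ all of whose windows lie in $H$. It is closed under the operations of
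$\vr V$.

For a set $Z$ of indices congruent to $j$, let $s(j,Z)$ begin with $(g_j,0)$
and have component $(g_j,1)/\psi_k$ for $k\in Z$ and $(g_j,0)/\psi_k$ for
$k\notin Z$. By (a) and (b), each of its windows is $\pi(g_j,0,0)$ or
$\pi(g_j,0,1)$. So $s(j,Z)\in S$. Every product $s\circ t$ is either of this
form or has all its windows equal to $\pi(g*g',0,0)$. Therefore $S$ is the
universe of a subalgebra $\m S$ of $\m D_m$.

\begin{lm}\label{lm:cut}
If $n>N|Y|^2$, then $\m S$ is $N$-local for $\m A$.
\end{lm}
\begin{proof}
Suppose that $s\in S$ begins with $(g,y)$ and is marked at an index congruent
to $j$. A window containing this index gives a triple in
$\Lambda\setminus\psi_j$ that begins with $g$. Write it as a composite of steps
from the congruences $\lambda_k$. By (a), one step is a triple
$(g,y_1,y_2)\in\lambda_j\setminus\psi_j$. By (a) again, different residues $j$
require different pairs $(y_1,y_2)$. So $s$ is marked in at most $|Y|^2$
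residue classes.

Hence any $N$ elements lie in one of the sets
\[
 S_j=\{s\in S\colon s\text{ is not marked at any index congruent to }j\}.
\]
This set is a subuniverse, since $s\circ t$ can be marked at $k$ only if $t$
is. Consider the $m$ windows that start at indices congruent to $j$. Each of
them defines a homomorphism $\m S_j\to\m H$. Indeed, only the first component
of a product in such a window could refer to a component outside the window,
and that first component is unmarked, both in $\m S_j$ and in the image.
Together these windows embed $\m S_j$ in $\m H^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonmodular}]
Given $N$, choose $n\geq3$ with $n>N|Y|^2$. Put $u_k=s(k,\{k\})$. Put
$v_j=s(j,Z_j)$, where $Z_j$ contains all indices congruent to $j$. By (c), the
$u_k$ are distinct and $u_k\circ v_{k+1}=u_{k+1}$. So the $n+1$ elements
$u_0,v_0,\dots,v_{n-1}$ generate a subalgebra of $\m S$ with at least $mn$
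elements. Since $m$ is arbitrary, Lemmas~\ref{lm:cut} and~\ref{lm:local} finish
the proof.
\end{proof}

\section{Varieties with Gumm terms}\label{sec:modular}
\begin{thm}\label{thm:modular}
If $\m B$ has directed Gumm terms but no directed J\'onsson terms, then some
finite algebra in $\vr V$ has an inherently nonfinitely based expansion by one
binary operation.
\end{thm}

The congruence lattice of the free algebra of $\vr V$ on three generators is
modular but not distributive~\cite{jonsson}. So it contains a diamond. By
additivity of the commutator, the top of the diamond is abelian over its
bottom. Thus some finite $\m C\in\vr V$ has a nonzero abelian congruence $\mu$.

We use the following description of such congruences~\cite[Chapter~5]{fm}.
There is an idempotent term $d$ of $\vr V$ such that, for each $o\in C$, the
class $o/\mu$ is an abelian group $M_o$ with zero $o$ in which
$d(a,b,c)=a-b+c$. Moreover, every basic operation $f$ restricts to group
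homomorphisms
\[
 M_{o_1}\times\dots\times M_{o_r}\to M_{f(o_1,\dots,o_r)}.
\]
Let $p$ be a prime dividing some $|M_o|$. The pairs $(a,b)\in\mu$ with
$p(a-b)=0$ form a nonzero congruence. Replacing $\mu$ by it, we may assume that
all $M_o$ are vector spaces over $\Fp$.

For a finite $\Fp$-space $U$, put
\[
 C[U]=\{(o,u)\colon o\in C,\ u\in M_o\otimes U\}.
\]
The basic operations act on this set through the linear maps just described. A
basis of $U$ identifies the resulting algebra $\m C[U]$ with the subalgebra of
$\m C^{1+\dim U}$ consisting of the tuples that lie in a single $\mu$-class. A
linear map $U\to U'$ induces a homomorphism $\m C[U]\to\m C[U']$, which is
injective or surjective if the linear map is.

A \emph{representation} of a finite algebra $\m P\in\HSP(\m C)$ is a finite
$\Fp$-space $U$ together with an arbitrary map $\Phi$ from $P$ to the linear
operators on $U$. It defines an expansion $\m R(\m P,U)$ of
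$\m P\times\m C[U]$ by the operation
\[
 (a,x)\circ(a',x')=(a,\Phi(a')x).
\]
For $z\in M_o$, let $\chi(z)\in\Fp$ be $1$ if $z$ is the zero of $M_o$, and $0$
otherwise. Let $\m P_0=\m C[\Fp^2]$ have the representation on $\Fp^2$ given by
\[
 \Phi(o,(z_1,z_2))(u,v)=\big(\chi(z_1)u,\ \chi(z_2)v+u\big).
\]
We shall show that $\m A=\m R(\m P_0,\Fp^2)$ is inherently nonfinitely based.
Call a representation \emph{good} if its algebra belongs to $\HSP(\m A)$.

\begin{lm}\label{lm:good}
The good representations of $\m P$ are closed under invariant subspaces,
quotients and finite direct sums. The representation of $\m P$ on $\Fp^2$
obtained from any homomorphism $\m P\to\m P_0$ is good.
\end{lm}
\begin{proof}
Invariant subspaces give subalgebras, and quotients give homomorphic images.
The algebra $\m R(\m P,U\oplus U')$ embeds in
$\m R(\m P,U)\times\m R(\m P,U')$. For the last claim, the algebra in question
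embeds in $\m A\times(\m P,\circ)$, where $\circ$ is the first projection on
$P$. The second factor is in $\HSP(\m A)$, because $\m C$ expanded by the first
projection is a homomorphic image of $\m A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
Fix $N$, and let $r$ be the size of the free algebra of $\vr V$ on $N$
generators. Choose $n$ with $p^n>|C|^r$. Let $\m P=\m C[\Fp^n]$, and let $I$ be
the dual space of $\Fp^n$. For $a=(o,z)\in P$ define $\chi_a\in\Fp^I$ by
$\chi_a(\lambda)=\chi(\lambda z)$. For $f\in\Fp^I$, let $\sum f$ denote the
constant function whose value is the sum of the values of $f$. For $m\geq1$,
define a representation of $\m P$ on $U_m=(\Fp^I)^{m+1}$ by
\[
 \Phi(a)(f_0,\dots,f_m)=\Big(\chi_af_k+{\textstyle\sum}f_{k-1}\Big)_{0\leq
 k\leq m},\qquad\text{where }f_{-1}=0.
\]

\medskip\noindent\emph{The representation $U_1$ is good.}
Each pair $(\lambda,\lambda')\in I^2$ induces a homomorphism $\m P\to\m P_0$,
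and hence a good representation on $\Fp^2$. The direct sum of these consists of
all pairs $(u,v)$ of functions on $I^2$. The pairs in which
$u(\lambda,\lambda')=f(\lambda)$ for some $f$ form an invariant subspace. On
it, $\Phi(a)$ replaces $f$ by $\chi_af$ and replaces $v(\lambda,\lambda')$ by
$\chi_a(\lambda')v(\lambda,\lambda')+f(\lambda)$. Therefore
\[
 (u,v)\mapsto\Big(f,\ \lambda'\mapsto\sum_\lambda v(\lambda,\lambda')\Big)
\]
maps this subspace onto $U_1$ and commutes with the operators.

\medskip\noindent\emph{The algebra $\m R(\m P,U_m)$ is $N$-local for $\m A$.}
Any $N$ of its elements lie in a subalgebra $\m R(\m P',U_m)$ with
$\m P'\leq\m P$ and $|P'|\leq r$. The subspace
\[
 I_0=\{\lambda\in I\colon\lambda z=0\text{ for all }(o,z)\in P'\}
\]
has index at most $|C|^r$ in $I$, so it is nonzero. Let $K$ be the space of
functions on $I$ that are constant on the cosets of $I_0$. It contains the
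constants and is closed under multiplication by $\chi_a$ for $a\in P'$. Since
$p$ divides $|I_0|$, we have $\sum f=0$ for all $f\in K$.

It follows that $K\oplus0$ is an invariant subspace of $U_1$, regarded as a
representation of $\m P'$. So the quotient $(\Fp^I/K)\oplus\Fp^I$ is good. For
$0\leq k\leq m$, the map
\[
 (f_0,\dots,f_m)\mapsto(f_{k-1}+K,\ f_k)
\]
from $U_m$ to this quotient commutes with $\Phi(a)$ for $a\in P'$, because $K$
contains the constants. These maps are jointly injective. Hence $U_m$ is a good
representation of $\m P'$.

\medskip\noindent\emph{Some $n+2$ elements generate a large subalgebra.}
Choose $o\in C$ and a nonzero $t\in M_o$. Put $a_0=(o,0)$ and
$a_j=(o,t\otimes e_j)$, where $e_1,\dots,e_n$ is the standard basis of $\Fp^n$.
Let $u_k\in U_m$ have the constant function $1$ in place $k$ and zero
elsewhere. Let $\m S$ be generated by $(a_0,(o,t\otimes u_0))$ and the elements
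$(a_j,(o,0))$ for $0\leq j\leq n$. The set
\[
 U'=\{u\in U_m\colon(a_0,(o,t\otimes u))\in S\}
\]
contains $0$ and $u_0$. The term $d$ shows that it is a subspace, and $\circ$
shows that it is invariant under every $\Phi(a_j)$.

Since $\chi_{a_0}=1$, the operator $\rho=\Phi(a_0)-1$ sends $(f_k)_k$ to
$(\sum f_{k-1})_k$, and $\Phi(a_j)-\rho$ is multiplication by $\chi_{a_j}$. The
product $\chi_{a_1}\cdots\chi_{a_n}$ is the characteristic function of
$\{0\}\subseteq I$. Multiplying $u_k$ by it and applying $\rho$ gives
$u_{k+1}$. Thus $U'$ contains $u_0,\dots,u_m$, and $|S|>m$. As $m$ is
arbitrary, Lemma~\ref{lm:local} applies.
\end{proof}

We can now complete the proof of the principal result.

\begin{thm*}[Theorem~\ref{thm:main}(\ref{part:baker})]
If $\m B$ has directed J\'onsson terms, then every finite algebra with a reduct
in $\vr V$ is finitely based. If it does not, then every sufficiently large
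finite power of $\m B$ has an inherently nonfinitely based expansion by one
binary operation.
\end{thm*}
\begin{proof}
The first claim is Baker's theorem, since the terms survive in every expansion.
For the second, Theorems~\ref{thm:nonmodular} and~\ref{thm:modular} give a
finite $\m A_0\in\vr V$ with an inherently nonfinitely based expansion
$(\m A_0,\circ)$. For every sufficiently large $k$ there are a subalgebra
$\m D\leq\m B^k$ and a surjective homomorphism $\varphi\colon\m D\to\m A_0$.
Choose a binary operation $\bullet$ on $B^k$ that preserves $D$ and satisfies
$\varphi(a\bullet b)=\varphi(a)\circ\varphi(b)$ on $D$. Every variety containing
$(\m B^k,\bullet)$ then contains $(\m A_0,\circ)$.
\end{proof}

\section{Final Remarks}
The passage to a power in Theorem~\ref{thm:main}(\ref{part:baker}) cannot be
omitted, since R. Lyndon~\cite{lyndon} proved that all two-element algebras are
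finitely based. On the other hand, all the $N$-local algebras we constructed
are finite. So none of our nonfinitely based examples has a finite basis even
relative to the class of finite algebras.

For idempotent Maltsev conditions, Theorem~\ref{thm:main} leaves three
possibilities. If all finite models have J\'onsson terms, then all of them are
finitely based. If some finite model has no Gumm terms, then it is undecidable
which of them are. In the remaining case some finite models are inherently
nonfinitely based, but we have not settled the question of decidability. Our
reduction depends on Lemma~\ref{lm:guard}, whose conclusion is incompatible
with congruence modularity, so a different idea would be needed.

\begin{prob}
Is there an algorithm that decides whether a finite algebra with directed Gumm
terms is finitely based?
\end{prob}

\end{document}
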